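\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\numberwithin{equation}{section}

\title{Unsplit Dark Matter Multiplet and Precise \boldmath$SO(10)$ Unification with Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study electroweak doublet dark matter in the $SO(10)$ theory in which Parity solves the strong $CP$ problem. Its colored partner has been required to be heavier than about $10^{10}$ GeV, and the proton decay bound then calls for a threshold correction $\Delta\gtrsim4$ to the gauge couplings. We remove both requirements without adding fields. The missing vacuum expectation value of the adjoint Higgs is used to split the mixing of the multiplet with quarks and leptons rather than its masses. The colored partner decays before nucleosynthesis, while a residual symmetry keeps the dark matter lifetime longer by an estimated factor of at least $10^{32}$. At two loops the gauge couplings unify with $\Delta=0$ at $8\times10^{16}$ GeV, for a Parity breaking scale of $9\times10^{10}$ GeV. In the minimal model, the thermal relic abundance predicts a long-lived down-type vector-like quark with a mass of about $1.7$ TeV.
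\end{abstract}

\section{Introduction}

The strong interaction conserves $CP$ to about one part in $10^{10}$, although the weak interaction does not. Parity can account for this if the Standard Model (SM) gauge group is enlarged to $G_{LR}=SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_X$~\cite{Parity,BM}. With the minimal Higgs sector, Parity is broken at the scale $v_R$ where the SM Higgs quartic coupling vanishes, and the gauge couplings unify into $SO(10)$ with small threshold corrections~\cite{HH18,HH19}.

Baldwin and Harigaya~\cite{BH} added dark matter to this theory, as the electroweak doublet $\chi_L$ of a fermion in the $\mathbf{10}$. A $\mathbb Z_2$ symmetry stabilizes the multiplet, so the colored partner $\chi_D$ decays only through gauge bosons of mass $M_{XY}$ at the unification scale. If $\chi_D$ is thermally produced, they find that the masses of $\chi_D$ and $\chi_L$ must obey
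\begin{equation}
m_D>3\times10^9\GeV\left(\frac{M_{XY}}{10^{16}\GeV}\right)^{4/5}\left(\frac{m_L}{100\GeV}\right)^{6/5}.
\label{eq:old}
\end{equation}
They obtain this hierarchy from the missing vacuum expectation value (VEV) of the adjoint Higgs~\cite{DW}. The hierarchy lowers the unification scale. In terms of the mismatch $\Delta$ of the couplings $2\pi/\alpha_i$, Super-Kamiokande then excludes $\Delta<4$ and Hyper-Kamiokande will probe $\Delta<7$, whereas the fields of the model are expected to supply $\Delta=\mathcal O(1)$. Later models of weakly interacting dark matter with Parity~\cite{BHW1,BHW2} bound $v_R$ from above, by 150 TeV in Ref.~\cite{BHW2}. This is far below the scale selected by unification.

In this paper, we show that the fields of Ref.~\cite{BH} admit dark matter with $\Delta=0$. We couple the missing VEV to the terms that \emph{violate} the stabilizing symmetry. Then $\chi_D$ mixes with the bottom quark and decays, while the mixing of $\chi_L$ with leptons vanishes at leading order. Eq.~\eqref{eq:old} no longer applies, and the multiplet can have an $SO(10)$-invariant mass. The colored partner becomes lighter by seven orders of magnitude, and its mass is predicted. The main task is to control the doublet mixing, which must stay below $10^{-14}$ of the triplet mixing after Parity breaking and quantum corrections.

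Related ideas have appeared before. Dvali used an adjoint VEV to split the couplings, instead of the masses, of the Higgs doublet and triplet~\cite{Dvali}; see also Refs.~\cite{DJ,DEJZ}. There the triplet is decoupled from matter. We apply this idea to the dark matter multiplet with the roles reversed. Long-lived TeV-scale colored partners of dark matter, made heavier than the doublet by renormalization, were discussed in Refs.~\cite{AW,RV}. In supersymmetric models, Refs.~\cite{RV,Arv} use dimension-five operators for the early decays and dimension-six operators for dark matter decay. Dark matter in $SO(10)$ with split masses was studied in Refs.~\cite{Mambrini,NOZ,ORS}. What is new here is a non-supersymmetric realization with split mixing, the analysis of its stability, and its consequences for unification with Parity.

Sec.~\ref{sec:setup} reviews the unified theory. Sec.~\ref{sec:dm} presents the dark matter sector, its cosmological constraints, and the corrections to the doublet mixing. Sec.~\ref{sec:gcu} treats unification, proton decay, and the mass of the colored partner. Sec.~\ref{sec:sm} comments on SM parameters.

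\section{Parity and \boldmath$SO(10)$ Unification}
\label{sec:setup}

In this section, we collect the ingredients that we take from Refs.~\cite{HH19,BH}.

\subsection{Symmetry breaking}

A $CP$-odd real scalar $H_{45}$ and a $CP$-even real scalar $H_{54}$ break $SO(10)\times CP$ to $G_{LR}$ and Parity,
\begin{equation}
\langle H_{45}\rangle=-i\sigma_2\otimes\mathrm{diag}(v_{45},v_{45},v_{45},\omega,\omega),\qquad
\langle H_{54}\rangle=\frac{v_{54}}5\,\mathrm{diag}(2\times\mathbf 1_6,-3\times\mathbf 1_4).
\label{eq:vev}
\end{equation}
The missing VEV, $\omega=0$, is enforced by $SU(2)_R$. The heavy gauge bosons have masses
\begin{equation}
M_{XY}^2=g_{10}^2(v_{45}^2+v_{54}^2),\qquad M_{PS}=2g_{10}v_{45}\equiv r_{XY}M_{XY}.
\end{equation}
A scalar $H_{16}$ contains the SM Higgs $H_L$ and its Parity partner $H_R$, with VEVs $v_L=174$ GeV and $v_R$. The $SU(2)_R$ gauge boson has mass $M_{W_R}=g_2v_R/\sqrt2$.

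The renormalizable scalar potential is even in $H_{45}$. Indeed, the only odd invariants are $H_{16}^\dagger\Gamma^{ab}H_{16}$ contracted with $H_{45}^{ab}$ or $(H_{45}H_{54})^{ab}$, and $CP$ forbids both.

\subsection{Yukawa interactions}

Three generations of $\psi(\mathbf{16})$, $X_{10}(\mathbf{10})$, and $X_{45}(\mathbf{45})$ give the SM Yukawa couplings. We use the renormalizable interactions
\begin{equation}
\begin{split}
-\mathcal L={}&x_{10}H_{16}\psi X_{10}+\tfrac12X_{10}(M_{10}+i\lambda H_{45}+\zeta_{10}H_{54})X_{10}\\
&+x_{45}H_{16}^\dagger\psi X_{45}+\tfrac12X_{45}(M_{45}+\zeta_{45}H_{54})X_{45}+\mathrm{h.c.},
\end{split}
\label{eq:flavor}
\end{equation}
with real flavor matrices. The antisymmetric matrix $\lambda$ supplies the CKM phase. Parity keeps the determinant of the quark mass matrix real~\cite{BM,HH18}.

We take all three $X_{10}$ near $M_{10}=10^{13}$ GeV, with $\lambda v_{45}$ and $\zeta_{10}v_{54}$ at most of this size. The down-type hierarchy then comes from $x_{10}$, and the bottom Yukawa coupling $y_b\simeq x^2v_R/M_{10}$ requires a third-generation coupling $x\simeq1$. As in Ref.~\cite{BH}, the three $X_{45}$ have masses of about $v_R/y_{t,c,u}$. We do not fit neutrino masses.

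Sec.~\ref{sec:gcu} will give $v_R=9.1\times10^{10}$ GeV and $v_{45}=4.4\times10^{16}$ GeV. The small parameters of the analysis are then
\begin{equation}
\frac{v_R^2}{v_{45}^2}=4.3\times10^{-12},\qquad
\eta\equiv\frac{M_{10}}{v_{45}}=2.3\times10^{-4},\qquad
\kappa\equiv\frac1{16\pi^2}=6.3\times10^{-3}.
\label{eq:small}
\end{equation}

\section{Electroweak-Charged Dark Matter}
\label{sec:dm}

In this section, we define the model, derive how small the doublet mixing must be, and estimate how small it is.

\subsection{Dark matter sector}

The model of Ref.~\cite{BH} has two Weyl fermions in the $\mathbf{10}$, which we call $\chi$ and $\xi$. It also has a singlet $S$, whose coupling to dark matter arises from a heavy $\Psi(\mathbf{16})+\bar\Psi(\overline{\mathbf{16}})$. We keep these fields and take
\begin{equation}
\begin{split}
-\mathcal L={}&\tfrac12m\,\chi\chi+\tfrac12M\,\xi\xi
+i\epsilon\,\chi^aH_{45}^{ab}\xi^b+i\epsilon'\,\xi^aH_{45}^{ab}X_{10}^b+y\,H_{16}\psi\xi\\
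&+h\,H_{16}\chi\Psi+k\,H_{16}\bar\Psi S+M_\Psi\bar\Psi\Psi+\tfrac12m_SS^2+\mathrm{h.c.}
\end{split}
\label{eq:L}
\end{equation}
All parameters are real. For simplicity, $\epsilon'$ and $y$ couple to the third generation. The fields $\chi$ and $\xi$ enter the quark mass matrix as two more copies of $X_{10}$, and $\Psi$ multiplies its determinant by a real factor. The solution to the strong $CP$ problem is therefore intact.

Table~\ref{tab:sym} lists the approximate symmetries. The dark parity, under which $\chi,\Psi,\bar\Psi$, and $S$ are odd, is broken only by $\epsilon$. We assume that operators absent from Eqs.~\eqref{eq:flavor} and \eqref{eq:L} are no larger than what loops generate.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|l|}
\hline
Symmetry&Charges&Broken by\\\hline
$U(1)_\chi$&$\chi,\bar\Psi:+1$;\quad$\Psi,S:-1$&$\epsilon,m,m_S$\\
$U(1)_\Psi$&$\bar\Psi:+1$;\quad$S:-1$&$M_\Psi,m_S$\\
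$U(1)_F$&$\psi,\xi,\Psi,S:+1$;\quad$X_{10},X_{45},\chi,\bar\Psi:-1$&$y,m,M,m_S,M_{10,45},\lambda,\zeta_{10,45}$\\
$\mathbb Z_2^\xi$&$\xi$ odd&$\epsilon,\epsilon',y$\\
$\mathbb Z_2^H$&$\xi,H_{45}$ odd&$\lambda,y$\\\hline
\end{tabular}
\caption{Approximate symmetries and the parameters that break them.}
\label{tab:sym}
\end{table}

Under $G_{LR}$, $\chi$ splits into triplets $\chi_{D,\bar D}$ and a bi-doublet $\chi_\Delta=(\chi_L,\chi_{\bar L})$, and similarly for $\xi$ and $X_{10}$. The triplet and doublet masses are $m_{D,L}$ for $\chi$ and $M_{D,L}$ for $\xi$. Freeze-out gives the observed dark matter abundance for $m_L\simeq1.1$ TeV~\cite{MDM}. We take $M_L=10^6$ GeV.

Integrating out $\Psi$ gives the Yukawa interaction $y_SS\chi H_L$ with $y_S=2hkv_R/M_\Psi$. It shifts the two neutral mass eigenvalues $\pm m_L$ by $-y_S^2v_L^2/[2(m_S\mp m_L)]$, so the neutral states are split by
\begin{equation}
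\Delta m_0=\frac{y_S^2v_L^2m_S}{m_S^2-m_L^2}.
\end{equation}
For $M_\Psi=10^{13}$ GeV, $h=k=0.6$, and $m_S=2$ TeV, this is $0.9$ MeV. It satisfies the solar capture bound $\Delta m_0>566$ keV~\cite{PR}, which is stronger than the direct-detection bound used in Ref.~\cite{BH}.

\subsection{Cosmological constraints}

Up to phases, the triplet mass terms are
\begin{equation}
\begin{split}
-\mathcal L={}&\chi_D(m_D\chi_{\bar D}+\mu_D\xi_{\bar D})
+\xi_D(M_D\xi_{\bar D}+\mu_D\chi_{\bar D}+\mu'X_{\bar D}+yv_R\bar b)\\
&+X_D(M_{10}X_{\bar D}+\mu'\xi_{\bar D}+xv_R\bar b)+\mathrm{h.c.},
\end{split}
\end{equation}
where $\mu_D=\epsilon v_{45}$ and $\mu'=\epsilon'v_{45}$. The doublet terms have the same form, with $\bar b$ replaced by the tau doublet $\ell$. However, $\mu_D$ is replaced by a mass $\mu_L$ that vanishes for $\omega=0$ at tree level, and the analog of $\mu'$ vanishes as well.

We integrate out $X$ and then $\xi$, taking $y\ll\mu'x/M_{10}$. The mixing angles of $\xi$ and $\chi$ with the SM fermions are
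\begin{equation}
\theta'_D=\frac{\mu'}{M_D}\frac{xv_R}{M_{10}},\qquad
\theta'_L=\frac{yv_R}{M_L},\qquad
\theta_D=\frac{\mu_D}{m_D}\theta'_D,\qquad
\theta_L=\frac{\mu_L}{m_L}\theta'_L+\delta\theta_L,
\label{eq:angles}
\end{equation}
where $\delta\theta_L$ is any mixing that does not pass through a light $\xi_L$ propagator. It is convenient to write
\begin{equation}
\rho\equiv\frac{\theta_L}{\theta_D}=\rho_1\rho_2+\rho_0,\qquad
\rho_1=\frac{\mu_L/m_L}{\mu_D/m_D},\quad
\rho_2=\frac{\theta'_L}{\theta'_D},\quad
\rho_0=\frac{\delta\theta_L}{\theta_D}.
\label{eq:rho}
\end{equation}

Rotating away the mixing produces the interactions $y_b\theta_D\,qH_L\chi_{\bar D}$ and $y_\tau\theta_L\,\chi_LH_L\bar\tau$. The colored partner decays into $tW$, $bZ$, and $bh$, and dark matter decays into $W^\pm\tau^\mp$. For $y_b=0.0135$, $y_\tau=0.010$, and $m_D=1.7$ TeV, the lifetimes are
\begin{equation}
\tau_D=\frac{16\pi}{y_b^2\theta_D^2m_D}=\frac{1.1\times10^{-22}\,\mathrm s}{\theta_D^2},\qquad
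\tau_{\rm DM}=\frac{32\pi}{y_\tau^2\theta_L^2m_L}=\frac{6.0\times10^{-22}\,\mathrm s}{\theta_L^2}.
\label{eq:tau}
\end{equation}

The decay of $\chi_D$ produces no dark matter, and $\chi_D$ never dominates the energy density. Nucleosynthesis is unaffected if $\tau_D<0.1$ s~\cite{BBN}. Gamma-ray observations require $\tau_{\rm DM}\gtrsim10^{28}$ s~\cite{gamma}. Since $\tau_{\rm DM}/\tau_D\simeq5.6/\rho^2$, some $\theta_D$ satisfies both bounds if
\begin{equation}
|\rho|<7\times10^{-15}.
\label{eq:need}
\end{equation}

The doublet $\xi_L$ must also decay, which is the purpose of the coupling $y$. Its width is $y_\tau^2\theta_L'^2M_L/32\pi\simeq\theta_L'^2\times1$ GeV. For $\theta'_L\gtrsim10^{-7}$ it decays at a temperature above $80$ GeV, before dark matter freezes out. Its energy per entropy is about $0.4\,\mathrm{eV}\,(M_L/m_L)^2\simeq3\times10^{-4}$ GeV, so it causes no dilution. The triplet $\xi_D$ decays earlier. We use
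\begin{equation}
\theta'_D=0.05,\qquad\theta'_L=2\times10^{-7},\qquad\rho_2=4\times10^{-6},
\label{eq:bench}
\end{equation}
which corresponds to $\epsilon'\sim10^{-10}$ and $y\sim10^{-2}\epsilon'$. Neither $\chi$ nor $\xi$ then imposes an upper bound on the reheating temperature.

\subsection{Splitting of the mixing angles}
\label{sec:stab}

Below $M_{XY}$, the only light colored bosons are gluons. The tree-level renormalizable $G_{LR}$ theory thus has a separate parity for the colorless components of $\chi,\Psi,\bar\Psi$, and $S$. Dark matter can decay only through operators generated at the unification scale.

We first give a selection rule for these operators and compute the tree-level effect of Parity breaking. We then estimate the loop effects by counting spurions and powers of $\kappa$. These estimates omit numerical coefficients and logarithms.

\subsubsection{Selection rule}

\emph{For $\lambda=y=v_R=0$, the $\chi_\Delta$--$\xi_\Delta$ and $\xi_\Delta$--$X_\Delta$ mixings vanish to all orders.}

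To see this, consider the $SO(10)$ element
\begin{equation}
C=\mathrm{diag}(-1,1,-1,1,-1,1;\,-1,1,1,1).
\end{equation}
It reverses each block of $\langle H_{45}\rangle$ and leaves $\langle H_{54}\rangle$ unchanged. For $\lambda=y=0$, $\mathbb Z_2^H$ is a symmetry of the Lagrangian, so the product $C\,\mathbb Z_2^H$ is an unbroken symmetry.

By $SU(2)_L\times SU(2)_R$ invariance, the only mass mixing of $\chi_\Delta$ and $\xi_\Delta$ is $\sum_{a=7}^{10}\chi^a\xi^a$. This is even under $C$ and odd under $\mathbb Z_2^H$, and is forbidden. The same holds for kinetic mixing, and with $X_{10}$ in place of $\chi$. The triplet mixing $\chi^1\xi^2-\chi^2\xi^1+\cdots$ is odd under both transformations, and is allowed.

It follows that $\mu_L$ needs a factor of $v_R^2$, $\lambda$, or $y$. By $\mathbb Z_2^\xi$, a single $y$ is accompanied by $\epsilon'$, which makes its effect negligible. We consider the other two in turn.

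\subsubsection{Parity breaking}

The VEV of $H_R$ induces a non-zero $\omega$. Let $\hat H_{45}$ denote $H_{45}$ in the spinor representation, with eigenvalues $\pm v_{45}\pm v_{45}\pm v_{45}\pm\omega\pm\omega$. The only renormalizable coupling that distinguishes the components of $H_{16}$ is $\beta|\hat H_{45}H_{16}|^2$.

The eigenvalue is $3v_{45}+2\omega$ for the neutral component of $H_R$, and $\pm v_{45}$ for the colored components at $\omega=0$. Since $H_R$ is light, the colored scalars have mass $m_C^2=-8\beta v_{45}^2$. In the normalization $M_{PS}=2g_{10}v_{45}$, the kinetic term of $\omega$ is $2(\partial\omega)^2$. Writing $m_T$ for the mass of the $SU(2)_R$ triplet scalar, we find
\begin{equation}
V\supset2m_T^2\omega^2+12\beta v_{45}v_R^2\,\omega
\quad\Longrightarrow\quad
\frac{\mu_L}{\mu_D}=\frac\omega{v_{45}}=c\,\frac{v_R^2}{v_{45}^2},\qquad c=\frac{3m_C^2}{8m_T^2}.
\label{eq:tadpole}
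\end{equation}
This makes precise an estimate in Ref.~\cite{BH}. We assume $c\lesssim1$, which holds for $m_C\lesssim1.6\,m_T$.

Loops generate the operator $\epsilon\,\chi_\Delta\xi_\Delta H_R^\dagger H_R/v_{45}$ and shift $c$ by $\mathcal O(\kappa)$. They also generate $\xi_\Delta\bar\Psi H_R^\dagger$. By $U(1)_\Psi$, its coefficient is at most $\kappa\epsilon M_\Psi/v_{45}$, so integrating out $\Psi$ again shifts $c$ by $\mathcal O(\kappa)$.

\subsubsection{$CP$ violation in the Yukawa sector}

To leading order in $\epsilon'$ and $y$, the open fermion line from $\chi$ to $\xi$ contains no $X$-state. A vertex $\lambda\lesssim\eta$ must therefore lie on a closed fermion loop. At least one more loop is needed, since otherwise the diagram is a tadpole of $H_{45}$, whose weak block vanishes for $v_R=0$.

Applied to the closed loop, $U(1)_F$ requires a second insertion that breaks it. If this acts on $X_{10}$, it costs another factor of $\eta$. If it acts on $X_{45}$, the loop has four $H_{16}$ vertices, which costs two more loops. Adding Eq.~\eqref{eq:tadpole}, we obtain
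\begin{equation}
|\rho_1|\lesssim c\,\frac{v_R^2}{v_{45}^2}+\kappa^2\eta^2+\kappa^4\eta\lesssim7\times10^{-12}.
\label{eq:rho1}
\end{equation}
This alone does not guarantee Eq.~\eqref{eq:need}. It is the reason for the second insertion of the missing VEV, $\epsilon'$.

\subsubsection{Mixing of $\xi_L$}

The operator $\xi_\Delta\ell H_R$ is generated with a coefficient of at most $\kappa\epsilon'$. By the selection rule, the mass $\xi_\Delta X_\Delta$ is at most $\epsilon'v_{45}(\kappa\lambda+c\,v_R^2/v_{45}^2)$. After $X_\Delta$ is integrated out, this also contributes at most $\kappa\epsilon'$ to $y$.

Any $y\gtrsim\kappa\epsilon'$ is therefore stable. From Eq.~\eqref{eq:angles}, $\rho_2\simeq(y/\epsilon')\,\eta/x$, so $\rho_2$ can be as small as $\kappa\eta\simeq10^{-6}$ without tuning. The choice in Eq.~\eqref{eq:bench} lies in this range.

\subsubsection{Direct mixing of $\chi_L$}

Finally, consider operators that contain one dark-parity-odd field and no $\xi$. By $U(1)_\chi$ and $\mathbb Z_2^\xi$, their coefficients contain $\epsilon\epsilon'$ or $\epsilon y$, and $y<\epsilon'$. They are to be compared with
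\begin{equation}
m_D\theta_D\simeq\epsilon\epsilon'\,\frac{v_{45}^2}{M}\,\frac{xv_R}{M_{10}},
\label{eq:compare}
\end{equation}
which is enhanced by the light $\xi_D$ propagator. There are four classes.
\begin{itemize}
\item The Yukawa interaction $\chi_\Delta\ell H_R$ has a coefficient of at most $\kappa\epsilon\epsilon'$. It gives $m_L\delta\theta_L\lesssim\kappa\epsilon\epsilon'v_R$.

\item The mass $\chi_\Delta X_\Delta$ violates $U(1)_F$. The term $\epsilon y\,v_{45}$ is forbidden by $C\,\mathbb Z_2^H$ unless it comes with $\lambda$ or $v_R^2$. An insertion of $M_{45}$ needs four $H_{16}$ vertices, and one more loop to bring in the triplet mixing. The mass is thus at most $\epsilon\epsilon'(\kappa M_{10}+\kappa^3M_{45})$. Multiplying it by $xv_R/M_{10}$ gives $m_L\delta\theta_L$.

\item Operators with $\bar\Psi$ carry a factor of $M_\Psi$ by $U(1)_\Psi$. After $\Psi$ is integrated out, they are no larger than those above. Operators with $S$ or $\Psi$ reach dark matter only through the small $S$--$\chi_L$ mixing.

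\item Four-fermion operators from $XY$ exchange allow decay through the triplet mixing. They are suppressed relative to $\theta_D$ by $(M/M_{XY})^2\sim10^{-22}$ or more.
\end{itemize}
Dividing by Eq.~\eqref{eq:compare}, with $M_{45}\le3\times10^{16}$ GeV, we find
\begin{equation}
|\rho_0|\lesssim\frac M{v_{45}}\left(\kappa\eta+\kappa^3\frac{M_{45}}{v_{45}}\right)\simeq4\times10^{-17}.
\label{eq:rho0}
\end{equation}
This can be reduced by lowering $M$.

\subsubsection{Viable range}

Eqs.~\eqref{eq:rho}, \eqref{eq:bench}, \eqref{eq:rho1}, and \eqref{eq:rho0} give
\begin{equation}
|\rho|\lesssim10^{-16},\qquad\tau_{\rm DM}\gtrsim6\times10^{32}\,\tau_D.
\end{equation}
The requirement in Eq.~\eqref{eq:need} is met even if the omitted coefficients enhance $\rho$ by a factor of 70. At the nominal value, both lifetime bounds hold for
\begin{equation}
3\times10^{-11}\lesssim\theta_D\lesssim2\times10^{-9},\qquad
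2\times10^{-5}\,\mathrm s\lesssim\tau_D\lesssim0.1\,\mathrm s.
\label{eq:window}
\end{equation}
For example, $\theta_D=10^{-10}$ gives $\tau_D\simeq0.01$ s and $\tau_{\rm DM}\gtrsim6\times10^{30}$ s. It requires $\epsilon\sim10^{-22}$. We do not explain this small number, but it is radiatively stable because the dark parity is restored at $\epsilon=0$.

\section{Gauge Coupling Unification}
\label{sec:gcu}

In this section, we find a point with $\Delta=0$ and compute the proton lifetime and $m_D$ there.

\subsection{Gauge coupling running}

Let $a_i=2\pi/\alpha_i$ and $t=\ln Q$, where $Q$ is the renormalization scale. At two loops,
\begin{equation}
\frac{da_i}{dt}=b_i+\sum_j\frac{b_{ij}}{a_j},
\label{eq:rge}
\end{equation}
with the coefficients of Appendix~\ref{app}. We use the inputs and matching conditions of Refs.~\cite{HH19,BH}. At $m_t=173.34$ GeV, $(g_1,g_2,g_3)=(0.4626,0.64779,1.1666)$~\cite{Buttazzo}. The matching conditions are
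\begin{gather}
a_1^{\rm SM}=\tfrac25a_1^{LR}+\tfrac35a_2-\tfrac1{10}\quad\text{at }M_{W_R},\qquad
a_i=a_{10}+\Delta_{i,G}+\Delta_i\quad\text{at }M_{XY},\\
\Delta_{i,G}=\left(14\ln r_{XY}-\tfrac43,\ -1,\ \tfrac72\ln r_{XY}-\tfrac56\right).
\end{gather}
The heavy scalars are placed at $M_{XY}$. The threshold correction still needed for unification is $\Delta=\max_{i,j}|\Delta_i-\Delta_j|$.

Complete multiplets drop out of the differences at one loop. The dark sector enters only through $R=(m_D/m_L)(M_D/M_L)$. Integrating Eq.~\eqref{eq:rge} gives
\begin{align}
\Delta_2-\Delta_3&=130.31-\frac{23}6\ln\frac{M_{XY}}{m_t}-\frac23\ln R+\frac72\ln r_{XY}+\delta_{23},
\label{eq:23}\\
\frac25(\Delta_1-\Delta_2)&=181.04-\frac{21}5\ln\frac{M_{W_R}}{m_t}-\frac{46}{15}\ln\frac{M_{XY}}{m_t}+\frac4{15}\ln R-\frac{28}5\ln r_{XY}+\delta_{12},
\label{eq:12}
\end{align}
where $\delta_{23}$ and $\delta_{12}$ are the two-loop terms.

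These equations show where the gain comes from. The split benchmark of Ref.~\cite{BH} has $R=10^{7.8}$, which contributes $-12$ to Eq.~\eqref{eq:23}. Here only renormalization splits the multiplets. It gives $R\simeq1.9$, as shown in Sec.~\ref{sec:mass}, and the contribution is $-0.4$.

Table~\ref{tab:run} gives the two-loop running for $r_{XY}=1$. It includes $\Psi$ and $\bar\Psi$, which were left out of the running in Ref.~\cite{BH}. The two-loop terms are $\delta_{23}=-0.30$ and $\delta_{12}=3.11$. In the last row,
\begin{equation}
a_i-\Delta_{i,G}=(89.32,\ 89.35,\ 89.33),
\end{equation}
so $\Delta$ vanishes within the accuracy of the table. The unification point is
\begin{equation}
M_{XY}=8.3\times10^{16}\GeV,\qquad v_R=9.1\times10^{10}\GeV,\qquad\alpha_{10}=0.070,\qquad\Delta=0.
\label{eq:point}
\end{equation}
It gives $v_{45}=M_{XY}/2g_{10}=4.4\times10^{16}$ GeV, the value used in Eq.~\eqref{eq:small}. Continuing the running, no coupling diverges below $10M_{XY}$, which is the perturbativity criterion of Ref.~\cite{BH}.

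\begin{table}[t]
\centering
\begin{tabular}{|c|c|ccc|ccc|}
\hline
$Q$ [GeV]&Added at $Q$&$a_1$&$a_2$&$a_3$&$10^3I_1$&$10^3I_2$&$10^3I_3$\\\hline
173.34&&368.96&188.16&58.02&&&\\
$1.1\times10^3$&$\chi_L$&361.23&193.81&71.30&5.06&9.68&28.68\\
$1.7\times10^3$&$\chi_D$&359.24&194.84&74.42&1.21&2.24&5.97\\
$1.0\times10^6$&$\xi_L$&328.41&210.14&115.18&18.56&31.51&68.34\\
$1.2\times10^6$&$\xi_D$&327.46&210.46&116.34&0.56&0.87&1.57\\
$3.8\times10^{10}$&&270.57&228.47&174.96&34.76&47.25&72.13\\\hline
$3.8\times10^{10}$&$W_R$&333.97&228.47&174.96&&&\\
$2\times10^{11}$&$X_{45}$&324.18&231.37&184.34&5.05&7.22&9.25\\
$1\times10^{13}$&$3X_{10},\Psi,\bar\Psi$&279.86&216.44&184.26&12.98&17.48&21.23\\
$5\times10^{13}$&$X_{45}$&254.02&202.48&176.28&6.03&7.69&8.93\\
$3\times10^{16}$&$X_{45}$&115.83&109.60&106.29&36.35&42.27&46.24\\
$8.3\times10^{16}$&&87.99&88.35&88.50&10.05&10.32&10.48\\\hline
\end{tabular}
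\caption{Two-loop running in the SM (top) and $G_{LR}$ (bottom) regimes. Here $I_j=\int dt/a_j$ over the interval ending at $Q$. Each row follows from the previous one by Eq.~\eqref{eq:step}.}
\label{tab:run}
\end{table}

The solution is not special to $r_{XY}=1$. At fixed two-loop terms, Eqs.~\eqref{eq:23} and \eqref{eq:12} give\footnote{For $r_{XY}=2$ this scaling puts $v_R$ near $2\times10^{10}$ GeV, below the value $10^{11}$ GeV quoted in Ref.~\cite{BH} for an unsplit multiplet. We use $r_{XY}=1$ because a lower $v_R$ makes $\alpha_{10}$ large once $\Psi$ is included. For the split multiplet, Ref.~\cite{BH} finds that the minimal $\Delta$ exceeds 4 when $r_{XY}<2$.}
\begin{equation}
M_{XY}\propto r_{XY}^{21/23}R^{-4/23},\qquad v_R\propto r_{XY}^{-2}R^{4/21}.
\end{equation}

\subsection{Proton decay}

The rate for $p\to e^+\pi^0$ is~\cite{BH}
\begin{equation}
\tau_p^{-1}=\frac{m_p}{32\pi}\left(1-\frac{m_\pi^2}{m_p^2}\right)^2\frac{g_{10}^4}{M_{XY}^4}\,(4A_L^2+A_R^2)\,|W_0|^2,
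\end{equation}
with $|W_0|=0.131\GeV^2$~\cite{Aoki}. Up to small $U(1)$ terms, the renormalization factors are
\begin{equation}
\ln A_{L,R}\simeq2I_3+\tfrac94I_2^{\rm SM}+\tfrac92I_2^{LR}.
\end{equation}
Summing Table~\ref{tab:run} and adding $0.12$ to $I_3$ for the running from 2 GeV to $m_t$ gives $A_{L,R}\simeq4$. At the point in Eq.~\eqref{eq:point},
\begin{equation}
\tau_p\simeq10^{38}\ \text{years},
\end{equation}
well above the Super-Kamiokande limit of $2.4\times10^{34}$ years~\cite{SK}.

As in Ref.~\cite{BH}, we have neglected Yukawa couplings in Eq.~\eqref{eq:rge} and mass splittings within the heavy multiplets. They move the unification point. To bring it into conflict with the limit, they would have to lower $M_{XY}$ to $10^{16}$ GeV. This takes a shift of about $-8$ in Eq.~\eqref{eq:23}, much more than their expected size of $\mathcal O(1)$.

\subsection{Mass of the colored partner}
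\label{sec:mass}

The masses $m_D$ and $m_L$ both equal $m$ at $M_{XY}$ and run as $d\ln m/dt=-3\sum_iC_i/a_i$, where $C_i$ are the quadratic Casimirs. For $r_{XY}=1$ the one-loop gauge threshold cancels in their ratio, because the broken generators contribute a Casimir of $9/2-3/2=3$ to both. Summing Table~\ref{tab:run} above each mass, we find
\begin{align}
\ln\frac{m_D(m_D)}m&=4I_3+\tfrac15I_1^{\rm SM}+\tfrac12I_1^{LR}=0.953+0.011+0.035=0.999,\\
\ln\frac{m_L(m_L)}m&=\tfrac94I_2^{\rm SM}+\tfrac9{20}I_1^{\rm SM}+\tfrac92I_2^{LR}=0.184+0.025+0.382=0.591.
\end{align}
The ratio of running masses is $1.50$. The same sums above $10^6$ GeV give $M_D/M_L=1.2$, as assumed in the table.

Each pole mass exceeds the running mass by the factor $1+2\sum_iC_i/a_i$, which raises the ratio by $2.7\%$. The thermal dark matter mass then predicts
\begin{equation}
m_D\simeq1.54\,m_L\simeq1.7\TeV.
\label{eq:mD}
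\end{equation}
We assign an uncertainty of $10\%$ for higher orders. The result is insensitive to the heavy spectrum. The triplet and the bi-doublet have the same total $G_{LR}$ Casimir, so the running above $M_{W_R}$ contributes only $0.04$ to $\ln(m_D/m_L)$.

In the range of Eq.~\eqref{eq:window}, $\chi_D$ hadronizes and crosses LHC detectors without decaying. Ref.~\cite{CPV} estimates a limit of about $1.5$ TeV on such a quark from the ATLAS search with 36 fb$^{-1}$~\cite{ATLAS36}. Searches with the full Run 2 data~\cite{CMS,ATLAS140} should be sensitive to masses close to Eq.~\eqref{eq:mD}. We have not recast them, and they may already constrain the minimal model.

Eq.~\eqref{eq:mD} assumes an $SO(10)$-invariant dark matter mass. A coupling $\chi H_{54}\chi$ of size $m/v_{54}$ would change $m_D$ by an $\mathcal O(1)$ factor. It preserves $\mathbb Z_2^H$, and would leave the mechanism and the unification with $\Delta=0$ in place.

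\section{Standard Model Parameters}
\label{sec:sm}

The SM Higgs quartic coupling still nearly vanishes at $v_R$, so Eq.~\eqref{eq:point} implies a relation between $m_t$ and $\alpha_3(m_Z)$. The relation differs from that of Ref.~\cite{BH}, because $\chi_D$ now affects the running from the TeV scale.

It increases $1/a_3$ by about $\frac23\ln(Q/m_D)/a_3^2$, which is $3\times10^{-4}$ at $Q=10^6$ GeV. Since $d\ln y_t/dt\supset-4/a_3$, the top Yukawa coupling at that scale is reduced by roughly $0.5\%$. The top mass needed for a given $v_R$ therefore rises, by an amount that we expect to lie between several hundred MeV and 1 GeV. This is comparable to the present uncertainties. A precise prediction requires a numerical computation, which we have not done.

\section{Summary}

In $SO(10)$ unification with Parity, the colored partner of doublet dark matter was required to be very heavy, at the price of a threshold correction $\Delta\gtrsim4$. We have shown that the same fields allow it to remain at the TeV scale. Two insertions of the missing VEV mix it with the bottom quark, while the corresponding doublet mixing is forbidden by a residual $\mathbb Z_2$ symmetry.

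We computed the tree-level violation of this symmetry and estimated the loop-level violation by power counting. The resulting doublet mixing lies about two orders of magnitude below the cosmological requirement. The construction relies on very small couplings protected by approximate global symmetries, which physics at the cutoff is assumed to respect.

With the multiplet unsplit, the gauge couplings unify with $\Delta=0$, and the proton lifetime is about $10^{38}$ years. A null result at Hyper-Kamiokande would thus be compatible with precise unification and doublet dark matter. The minimal model is tested instead by searches for a long-lived quark of charge $-1/3$ near $1.7$ TeV. If that quark lives for only about $10^{-5}$ s, the decay of dark matter into $W\tau$ may also be visible in gamma rays.

\appendix
\section{\boldmath$\beta$-function Coefficients}
\label{app}

We write the coefficients of Eq.~\eqref{eq:rge} as $(b_i\,|\,b_{ij})$, with rows $i=1,2,3$. All but those of $\Psi+\bar\Psi$ are taken from Ref.~\cite{BH}. The latter follow from the general two-loop formula~\cite{Jones}.

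Below $M_{W_R}$, the SM, a Dirac doublet, and a Dirac triplet contribute
\begin{gather}
\text{SM}:\left(\begin{array}{c|ccc}-\frac{41}{10}&-\frac{199}{100}&-\frac{27}{20}&-\frac{22}5\\[2pt]\frac{19}6&-\frac9{20}&-\frac{35}{12}&-6\\[2pt]7&-\frac{11}{20}&-\frac94&13\end{array}\right),\\
L:\left(\begin{array}{c|ccc}-\frac25&-\frac9{100}&-\frac9{20}&0\\[2pt]-\frac23&-\frac3{20}&-\frac{49}{12}&0\\[2pt]0&0&0&0\end{array}\right),\qquad
D:\left(\begin{array}{c|ccc}-\frac4{15}&-\frac2{75}&0&-\frac8{15}\\[2pt]0&0&0&0\\[2pt]-\frac23&-\frac1{15}&0&-\frac{19}3\end{array}\right).
\end{gather}
Above $M_{W_R}$, the SM fields with their Parity partners (LR) and the Weyl multiplets contribute
\begin{gather}
\text{LR}:\left(\begin{array}{c|ccc}-\frac92&-\frac{23}8&-\frac{27}4&-2\\[2pt]\frac{19}6&-\frac98&-\frac{35}{12}&-6\\[2pt]7&-\frac14&-\frac92&13\end{array}\right),\qquad
\mathbf{10}:\left(\begin{array}{c|ccc}-\frac23&-\frac16&0&-\frac43\\[2pt]-\frac23&0&-\frac{29}6&0\\[2pt]-\frac23&-\frac16&0&-\frac{19}3\end{array}\right),\\
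\mathbf{45}:\left(\begin{array}{c|ccc}-\frac{16}3&-\frac{10}3&-6&-\frac{32}3\\[2pt]-\frac{16}3&-1&-\frac{119}3&-8\\[2pt]-\frac{16}3&-\frac43&-6&-\frac{167}3\end{array}\right),\qquad
\Psi+\bar\Psi:\left(\begin{array}{c|ccc}-\frac83&-\frac76&-3&-\frac43\\[2pt]-\frac83&-\frac12&-\frac{49}3&-4\\[2pt]-\frac83&-\frac16&-3&-\frac{76}3\end{array}\right).
\end{gather}

Over an interval $\delta t$ between thresholds, the couplings change from $a_i$ to
\begin{equation}
a_i'=a_i+b_i\,\delta t+\sum_jb_{ij}I_j,\qquad
I_j\simeq\delta t\,\frac{\ln(a_j'/a_j)}{a_j'-a_j}.
\label{eq:step}
\end{equation}
The second expression treats $a_j$ as linear in $t$ within the interval, which changes the final $a_i$ by less than $0.1$. The entries of Table~\ref{tab:run} solve these relations and can be checked by substitution.

\end{document}
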